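\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Lpoly}{\mathsf{L}/\mathsf{poly}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\SubSeq}{\mathsf{SubSeq}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Even}{\mathsf{Even}}
\newcommand{\TE}{\mathsf{TE}}
\newcommand{\PE}{\mathsf{PE}}
\newcommand{\blk}{\mathsf{b}}
\newcommand{\relu}{\operatorname{\mathsf{relu}}}
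\newcommand{\rd}{\operatorname{\mathsf{rd}}}
\newcommand{\val}{\operatorname{\mathsf{val}}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Floating-Point Transformers are $\NC^1$-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that constant-depth transformers of logarithmic precision that
round after every floating-point addition recognize all of $\NC^1$. Hence the
known $\TC^0$ upper bound fails for them unless $\TC^0=\NC^1$, which answers a
question of Li, Liu, Zhou and Ma. If sums are evaluated from left to right, these
transformers recognize exactly the languages that are $\AC^0$-reducible to
subsequence testing. The lower bound holds for every order of summation, already
with three exponent bits and $\log\log n+\mathcal O(1)$ significand bits. With
pairwise summation, constant precision yields exactly $\NC^1$.
\end{abstract}

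\section{Introduction}

A \emph{transformer}~\cite{Vaswani} is a neural network that assigns a vector to
each position of an input word and updates these vectors in a fixed number of
layers. An update consists of long weighted sums, taken over positions or over
coordinates, and of operations on single numbers. Since the number of layers does
not grow with the input length $n$, it is natural to compare transformers with
circuits of constant depth; see the survey~\cite{KolaitisSengupta}.

The best known outcome of this comparison is an upper bound. Merrill and
Sabharwal~\cite{MerrillSabharwal} and Liu et al.~\cite{LiuEtAl} proved that
transformers whose numbers have $\mathcal O(\log n)$ bits can be simulated in
$\TC^0$. Chiang~\cite{Chiang} extended this to polynomially many bits. Unless
$\TC^0=\NC^1$, such transformers can therefore neither evaluate Boolean formulas
nor multiply a sequence of permutations of five elements.

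These results assume that a long sum is computed exactly and rounded once. In
ordinary floating-point arithmetic every addition is rounded, and the resulting
operation is not associative. Li, Liu, Zhou and Ma~\cite{LiEtAl} introduced a model
in which sums are evaluated from left to right with rounding after each step. They
write $\T[d(n),s(n),e(n)]$ for the class of languages recognized in this model with
constantly many layers, dimension $\mathcal O(d(n))$, $\mathcal O(s(n))$
significand bits and $\mathcal O(e(n))$ exponent bits. They
proved~\cite[Theorems~3.1 and~3.2]{LiEtAl} that
\[
 \T[\poly(n),1,1]\subseteq\AC^0
 \qquad\text{and}\qquad
 \T[\poly(n),\log n,0]\subseteq\TC^0 .
\]
The second inclusion concerns fixed-point numbers. They left open whether
$\T[\poly(n),\log n,\log n]$, or at least $\T[\poly(n),\log n,1]$, is contained
in $\TC^0$.

We determine both classes. Let $\SubSeq$ be the problem whether one binary word is
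a scattered subsequence of another, and let $\AC^0(\SubSeq)$ be its closure under
constant-depth Turing reductions.\footnote{As in~\cite{LiEtAl}, all families of
circuits and transformers are non-uniform. Definitions are given in
Section~\ref{sec:prelim}.}

\begin{theorem}\label{thm:main}
We have
\[
 \NC^1\subseteq\T[\poly(n),\log n,1]=\T[\poly(n),\log n,\log n]
 =\AC^0(\SubSeq)\subseteq\Lpoly .
\]
Two exponent bits suffice for every language in $\AC^0(\SubSeq)$.
\end{theorem}

Theorem~\ref{thm:main} settles the problem raised in~\cite[Section~3.3]{LiEtAl}:
neither class is contained in $\TC^0$ unless $\TC^0=\NC^1$. The answer rests on a
complexity assumption because the inclusion is equivalent to $\SubSeq\in\TC^0$; an
unconditional refutation would separate $\TC^0$ from $\Lpoly$.

Our method comes from Lohrey's proof that subsequence checking for compressed words
is $\mathsf{PSPACE}$-complete~\cite{Lohrey}. He encodes monotone maps on an integer
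interval by words, so that the greedy embedding algorithm composes the maps, and he
evaluates a tree of conjunctions and disjunctions by such a composition. We let a
floating-point accumulator play the role of the greedy algorithm. At a power of two
the spacing of floating-point numbers doubles. By moving the accumulator close to
such a point, four additions can open or close a gap at any chosen place of an
interval. This gives enough monotone maps for the lower bound. Lohrey's encoding
gives the matching upper bound.

Parallel implementations usually add along a tree rather than from left to right,
a case that is left for future work in~\cite[Section~3.1]{LiEtAl}. One may hope that
a good choice of the tree restores the $\TC^0$ bound. We show that every choice
leads to $\NC^1$-hardness, and that either the precision or the dimension can be
very small.

\begin{theorem}\label{thm:orders}
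The following holds for every summation scheme.
\begin{enumerate}
\item[(a)] Every language in $\NC^1$ is recognized by transformers with three
layers, polynomial dimension, three exponent bits and $\log\log n+\mathcal O(1)$
significand bits.
\item[(b)] Some language that is $\NC^1$-hard under projections is recognized by
transformers with one layer, dimension three, $\mathcal O(\log\log n)$ exponent bits
and $\mathcal O(\log n)$ significand bits.
\end{enumerate}
\end{theorem}

For \emph{pairwise} summation~\cite{Higham}, which uses a balanced tree, the
precision need not grow at all. In particular, the $\AC^0$ bound of~\cite{LiEtAl}
is false for this scheme.

\begin{theorem}\label{thm:pairwise}
Fix any format with at least two exponent bits and at least four significand bits.
With pairwise summation, constant-depth transformers of polynomial dimension over
this format recognize exactly the languages in $\NC^1$.
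\end{theorem}

Finally, the number of significand bits in Theorem~\ref{thm:orders}(a) is optimal
up to a factor $1+o(1)$.

\begin{theorem}\label{thm:parity}
Let $\epsilon>0$. With left-to-right summation, constant-depth transformers of
polynomial dimension with $\mathcal O(1)$ exponent bits and at most
$(1-\epsilon)\log\log n+\mathcal O(1)$ significand bits do not recognize parity.
\end{theorem}

Our lower bounds do not cover formats with exactly one exponent bit. They use
specially chosen weights and say nothing about what trained networks do.

\paragraph{Further related work.}
Li et al.~\cite{LiEtAl} already observed that rounded addition is monotone and used
this for their $\AC^0$ bound. Park, Park and Hwang~\cite{ParkParkHwang} exploit
non-associativity to show that floating-point transformers can detect the order of
their inputs without positional encodings. Floating-point networks with arbitrary
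summation orders are studied in~\cite{ParkEtAl}, and tradeoffs between precision and
expressive power in~\cite{ChakrabartiEtAl}. The problem $\SubSeq$ is
$\NC^1$-hard~\cite[Theorem~1.2]{Lohrey}, and so is the closely related reachability
problem for layered grid graphs of outdegree one~\cite{AllenderEtAl}. Our treatment
of conjunctions and disjunctions in Section~\ref{sec:recursive} is a variant of the
series-parallel construction known from bounded-width mazes and monotone branching
programs~\cite{BarringtonEtAl,DoronEtAl}. Rounding a number by adding and subtracting
a large constant is a standard device; see for instance~\cite{RumpOgitaOishi}.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the set of integers between $a$ and $b$. The number
$\ind{\mathcal S}\in\{0,1\}$ is the truth value of the statement $\mathcal S$. A map
$f$ is \emph{monotone} if $x\le y$ implies $f(x)\le f(y)$. We put
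$\relu(x)=\max\{x,0\}$ and $\log=\log_2$.

\subsection{Complexity}

We refer to~\cite{Vollmer} for the classes
$\AC^0\subsetneq\TC^0\subseteq\NC^1\subseteq\Lpoly$. A \emph{literal} is a Boolean
variable or its negation. A \emph{formula} is built from literals with binary
$\wedge$ and $\vee$. Once an assignment is fixed, we identify a formula with its
value in $\{0,1\}$. A language belongs to $\NC^1$ if and only if its words of length
$n$ are described by a formula of depth $\mathcal O(\log n)$. A \emph{projection} is
a reduction of polynomial output length in which, for each input length, every output
bit is a constant or a literal.

\subsection{Words}

We write $u\preceq v$ if $u$ can be obtained from $v$ by deleting letters. A
\emph{$\SubSeq$-gate} of type $(m,r)$, where $m,r\ge1$, reads $u\in\{0,1\}^m$ and
$v\in\{0,1\}^r$ and outputs $\ind{u\preceq v}$. The class $\AC^0(\SubSeq)$ is defined
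by circuits of constant depth with polynomially many wires that consist of
$\SubSeq$-gates, negations, and conjunctions and disjunctions of unbounded fan-in.

The \emph{greedy algorithm} for $u_1\cdots u_m\preceq v_1\cdots v_r$ starts with
$x=0$. For $t=1,\dots,r$ it increments $x$ if $x<m$ and $u_{x+1}=v_t$. It ends with
$x=m$ if and only if $u\preceq v$. It needs only logarithmic space, and so
$\AC^0(\SubSeq)\subseteq\Lpoly$.

Let $Q\ge2$. Following~\cite{Lohrey}, a monotone map $f:[0,Q]\to[0,Q]$ is
\emph{admissible} if it fixes $0$ and $Q$ and maps $[1,Q-1]$ into itself. Its code is
the word
\[
 \blk(f)=1^{f(Q)-f(Q-1)}0\;\cdots\;1^{f(1)-f(0)}0\;(01)^{Q-1}0
\]
of length $4Q-1$. The next statement is the case $u=\varepsilon$, $v=0^z$ of the
cited lemma.

\begin{lemma}[{\cite[Lemma~3.2]{Lohrey}}]\label{lem:lohrey}
Let $N\ge1$, let $f_1,\dots,f_N$ be admissible, $z\in[1,Q-1]$ and $\theta\ge0$. Then
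\[
 (0^Q1^Q)^N0^\theta\preceq 0^z\,\blk(f_1)\cdots\blk(f_N)
 \quad\Longleftrightarrow\quad f_N(\cdots f_1(z)\cdots)\ge\theta .
\]
\end{lemma}

\subsection{Floating-point sums}

We use the formats of~\cite[Definitions~3.1 and~3.2]{LiEtAl}. For $e,s\ge1$ put
\[
 p=2s,\qquad K=2^e-1,\qquad \mu=2^{-s-2^{e-1}},\qquad
 \G=\{m2^k : m\in\Z,\ |m|<2^p,\ k\in[0,K]\}.
\]
The format with $e$ \emph{exponent bits} and $p$ \emph{significand bits} is
$\F=\F_{e,s}=\mu\G$. For $e=0$ one takes the fixed-point numbers
$m2^{-s-1}$ with $|m|<2^p$. In all cases $|\F|\le2^{e+p+1}$.

For a real number $y$ let $\rd(y)$ be the nearest element of $\F$. In particular, an
overflow returns the largest or the smallest element. Ties are broken towards zero
in~\cite{LiEtAl}, but the rule is irrelevant for this paper. The map $\rd$ is
monotone and fixes $\F$ pointwise. Rounded addition $y\oplus z=\rd(y+z)$ is
commutative and has $0$ as a neutral element. Most calculations are done in units of
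$\mu$, that is, in the set of integers $\G$, where we use the same symbol $\oplus$.
For $k\in[1,K]$ the definition gives:
\begin{equation}\label{eq:grid}
 \begin{gathered}
 \text{every multiple of $2^k$ of absolute value less than $2^{p+k}$ is in $\G$;}\\
 \text{every element of $\G$ that is at least $2^{p+k-1}$ is a multiple of $2^k$.}
 \end{gathered}
\end{equation}

All our constructions assume $e,s\ge2$. Then $K\ge3$, $p\ge4$, and $\F$ contains
$\frac38,\frac12,1,2,3,4$. The largest power of two in $\F$ is
$\beta=2^{p-1+K}\mu$. We have
\begin{equation}\label{eq:beta}
 \max\F<2\beta,\qquad \frac1{2\beta}=2\mu\in\F,\qquad \frac\beta2\cdot8\mu=1 .
\end{equation}

A \emph{summation tree} for $N$ terms is a rooted tree in which every inner node has
two children and the leaves are numbered $1,\dots,N$ in some order. If the $i$-th term
is put on leaf $i$ and $\oplus$ is applied at the inner nodes, the root receives a
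value $\val(T)$. A \emph{summation scheme} fixes one such tree $T_N$ for every $N$. The
\emph{left-to-right} scheme computes $(\cdots(a_1\oplus a_2)\oplus\cdots)\oplus a_N$.
The \emph{pairwise} scheme recursively sums the first $\lceil N/2\rceil$ and the last
$\lfloor N/2\rfloor$ terms and adds the two results. A sum with at most one nonzero
term is exact in every scheme.

\subsection{Transformers}\label{sec:transformers}

We recall the model of~\cite[Sections~2.1 and~3.1]{LiEtAl}. A transformer of
\emph{dimension} $d$ for inputs $x_1\cdots x_n\in\{0,1\}^n$ has a token embedding
$\TE:\{0,1\}\to\F^d$ and a positional encoding $\PE:[1,n]\to\F^d$. It starts with the
vectors $h_i=\TE(x_i)+\PE(i)$. A \emph{layer} is given by matrices
$W_Q,W_K,W_V,W_O,W_1,W_2\in\F^{d\times d}$ and vectors $b_1,b_2\in\F^d$. It first
performs the \emph{attention step}
\[
 h_i\leftarrow h_i+W_O\sum_{j\le i}\alpha_{ij}\,(W_Vh_j),
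 \qquad
 \alpha_{ij}=\frac{\exp\langle W_Qh_i,W_Kh_j\rangle}
                  {\sum_{k\le i}\exp\langle W_Qh_i,W_Kh_k\rangle},
\]
simultaneously for all $i$, and then the \emph{feed-forward step}
\[
 h_i\leftarrow h_i+\bigl(W_2\relu(W_1h_i+b_1)+b_2\bigr).
\]
The entries of $\relu(W_1h_i+b_1)$ are the \emph{hidden units}. After the last layer,
a matrix in $\F^{2\times d}$ maps $h_n$ to a pair $(y_0,y_1)$. The \emph{output
probabilities} are $\exp(y_c)/(\exp(y_0)+\exp(y_1))$ for $c\in\{0,1\}$, and the input
is accepted if the probability for $c=1$ is the larger one.

The result of every addition, multiplication, division and exponential is rounded to
$\F$. Division by zero must not occur. Every sum of $N$ terms, including those in
inner products and matrix products, is evaluated by the tree $T_N$ of the given
scheme. A language is recognized by a family of transformers, one for each $n$, with
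a common number of layers. The classes $\T[\cdot,\cdot,\cdot]$ refer to the
left-to-right scheme.

Attention is \emph{switched off} in a layer if $W_Q=W_O=0$. Parameters that we do not
mention are zero. To output a bit $b$ it suffices that $h_n$ contains $1-b$ and $b$ in
two coordinates, which are then selected as $y_0$ and $y_1$. Indeed,
$\rd(\exp1)$ lies between $2$ and $3$, and the denominator lies between $3$ and $4$.
Thus the rounded probability is at least $\frac12$ for $c=b$ and at most $\frac38$ for
$c\neq b$.

\section{Proof of Theorem~\ref{thm:main}}

We begin with an outline. An integer $x$ from a polynomially large interval is stored
in the accumulator of a sum as the number $8x$. Section~\ref{sec:maps} gives a block
of eight constants whose addition increments $x$ if $x$ has a prescribed value and has
no effect otherwise. Multiplying the block by a bit makes the increment conditional.
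The greedy algorithm is a sequence of such conditional increments, so a single inner
product simulates a $\SubSeq$-gate (Section~\ref{sec:greedy}). In
Section~\ref{sec:circuits} we collect the input at the last position and evaluate a
circuit there, with one layer for each level. In the other direction, a rounded sum is
a composition of monotone maps on a set of polynomial size, and
Lemma~\ref{lem:lohrey} turns it into subsequence queries (Section~\ref{sec:upper}).

\subsection{Monotone maps and rounded sums}\label{sec:maps}

Let $e,s\ge2$ and put
\[
 \Theta=2^{p+2}\ge64,\qquad M=2^{p-2}=\Theta/16 .
\]
By~\eqref{eq:grid}, the elements of $\G$ in $[\Theta/2,\Theta]$ are exactly the
multiples of $4$, and those in $[\Theta,2\Theta-8]$ are exactly the multiples of $8$.
Moreover, every multiple of $8$ of absolute value less than $2\Theta$ is in $\G$.

A \emph{block} is a sequence $(a_1,\dots,a_r)$ over $\G$. It sends $z\in\G$ to
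$(\cdots(z\oplus a_1)\oplus\cdots)\oplus a_r$. It \emph{realizes} a map $f$ on a set
$X$ of integers if it sends $8x$ to $8f(x)$ for all $x\in X$. Concatenation of blocks
corresponds to composition of maps. For $j\in[0,M]$ define
\begin{align}
 \Up_j&=(\Theta-8j,\ 5,\ 5,\ 8j-8-\Theta),\label{eq:up}\\
 \Down_j&=(\Theta-8j,\ 3,\ 3,\ 8j-8-\Theta),\label{eq:down}
\end{align}
and for $j\in[0,M-2]$ let $\Inc_j$ be the concatenation $\Up_j\,\Down_{j+2}$.

\begin{lemma}\label{lem:blocks}
On $[0,M]$, the block $\Up_j$ realizes $x\mapsto x+\ind{x\ge j}$ and the block
$\Down_j$ realizes $x\mapsto x-\ind{x\ge j}$. On $[0,M-1]$, the block $\Inc_j$ realizes
$x\mapsto x+\ind{x=j}$.
\end{lemma}

\begin{proof}
In \eqref{eq:up} and \eqref{eq:down} the first addition is exact and yields
$z=\Theta+8(x-j)\in[\Theta/2,3\Theta/2]$.

Suppose that $x<j$, so $z\le\Theta-8$. For $c\in\{3,5\}$, the numbers $z+c$ and
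$z+4+c$ are at distance one from $z+4$ and $z+8$, respectively. Both of the latter are
in $\G$, and all elements of $\G$ from $\Theta/2$ on are multiples of $4$. Hence
$(z\oplus c)\oplus c=z+8$. The last addition is exact and gives $8x$.

Suppose that $x\ge j$. Then $\Theta\le z$ and $z+16\le2\Theta-8$, so we round to
multiples of $8$. We get $(z\oplus5)\oplus5=z+16$ and $(z\oplus3)\oplus3=z$. The last
addition is again exact and gives $8(x+1)$ and $8(x-1)$, respectively.

Finally consider $\Inc_j$. If $x<j$, neither half changes $x$. If $x=j$, the first
half gives $j+1$, which the second half fixes. If $x>j$, the first half gives
$x+1\in[j+2,M]$ and the second half restores $x$.
\end{proof}

\subsection{Simulation of the greedy algorithm by a sum}\label{sec:greedy}

For a bit $y$ let $y\cdot\Inc_j$ be the block $\Inc_j$ with every entry multiplied by
$y$. Since adding zeros has no effect, it realizes $x\mapsto x+y\cdot\ind{x=j}$ on
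$[0,M-1]$.

\begin{lemma}\label{lem:greedy}
Let $u\in\{0,1\}^m$ and $v\in\{0,1\}^r$ with $1\le m<M$, and put
$y_{t,j}=\ind{u_{j+1}=v_t}$. Let $S$ be the left-to-right sum of the sequence
$B_1B_2\cdots B_r$, where
\[
 B_t=(y_{t,m-1}\cdot\Inc_{m-1})\ \cdots\ (y_{t,1}\cdot\Inc_1)\ (y_{t,0}\cdot\Inc_0).
\]
Then $\relu\bigl(S\oplus(8-8m)\bigr)=8\cdot\ind{u\preceq v}$.
\end{lemma}

\begin{proof}
Let $x\in[0,m]$. The indices in $B_t$ decrease, so after an increment from $j$ to
$j+1$ no later block of $B_t$ has any effect. Thus $B_t$ increments $x$ once if $x<m$
and $y_{t,x}=1$, and fixes $x$ otherwise. This is step $t$ of the greedy algorithm.
Hence $S=8x$ for the final value $x\le m$ of that algorithm. The number $8(x+1-m)$ is
in $\G$. It equals $8$ if $x=m$ and is at most $0$ otherwise.
\end{proof}

\subsection{Simulation of circuits by transformers}\label{sec:circuits}

Copying the input to the last position is routine. Since the attention weights may be
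very inaccurate in a small format, we give the details.

\begin{lemma}\label{lem:load}
Let $e,s\ge2$ and $d\ge3n$, and fix any summation scheme. Reserve $3n$ coordinates and
prescribe for every other coordinate a constant $0$ or $1$ or a literal in
$x_1,\dots,x_n$. There are $\TE$, $\PE$ and two layers after which these other
coordinates of $h_n$ have the prescribed values.
\end{lemma}

\begin{proof}
Call the reserved coordinates $A_j,B_j,C_j$ for $j\in[1,n]$. Let $\TE(x)$ have the entry
$x$ in all coordinates $A_j$, and let $\PE(i)$ have the entry $-1$ in the coordinates
$A_j$ with $j\ne i$. In the first layer attention is switched off, and the feed-forward
step writes $\relu(h_i[A_j])=x_i\cdot\ind{i=j}$ to $h_i[B_j]$.

In the second layer we take $W_Q=0$. The denominator of $\alpha_{nj}$ is a rounded sum
of $n$ ones. By monotonicity it is at least $1$, and it is less than $2\beta$. So all
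$\alpha_{nj}$ have the same value $\alpha$, and $\alpha\ge1/(2\beta)$
by~\eqref{eq:beta}. Let $W_V$ multiply the coordinates $B_j$ by $\beta$. The attention
sum in coordinate $B_j$ has at most one nonzero term and equals
$x_j\rd(\alpha\beta)$, where $\rd(\alpha\beta)\ge\frac12$. Let $W_O$ double this number
and write it to $C_j$. Now $h_n[C_j]=0$ if $x_j=0$, and $h_n[C_j]\ge1$ if $x_j=1$. The
$j$-th hidden unit computes $\relu(1-h_n[C_j])=1-x_j$. From this, $W_2$ and $b_2$ write
the prescribed literals and constants. Every row of every matrix has at most one
nonzero entry, so the scheme plays no role.
\end{proof}

\begin{lemma}\label{lem:lower}
Every language in $\AC^0(\SubSeq)$ is recognized, with left-to-right summation, by
constant-depth transformers of polynomial dimension with $e=2$ and
$s=\mathcal O(\log n)$.
\end{lemma}

\begin{proof}
Consider the circuit for length $n$. Choose $s=\mathcal O(\log n)$, $s\ge2$, such that
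$M>m$ for every $\SubSeq$-gate of type $(m,r)$. A \emph{sum gate} has an ordered list of
input bits $y_1,\dots,y_N$ and parameters $c_1,\dots,c_N,c,\gamma\in\F$. It outputs
\[
 \gamma\cdot\relu\bigl((\cdots(c_1y_1\oplus c_2y_2)\oplus\cdots\oplus c_Ny_N)\oplus c\bigr).
\]
For $c_1=\dots=c_N=-1$ and $c=\gamma=1$ this is the negated disjunction of the $y_i$,
because the sum is $0$ if all $y_i$ are $0$ and at most $-1$ otherwise. So all Boolean
gates, and the bits $y_{t,j}$ of Lemma~\ref{lem:greedy}, can be expressed by sum gates
in constant depth. By that lemma and~\eqref{eq:beta}, a $\SubSeq$-gate is a sum gate with
$8mr$ inputs taken from the $y_{t,j}$. Its weights are the entries of the blocks
$\Inc_j$ multiplied by $\mu$, and $c=(8-8m)\mu$, $\gamma=\beta/2$. We obtain a circuit of
sum gates of constant depth and polynomial size in which every wire carries a bit. We
give it two output wires, for the answer and for its negation.

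Assign one unreserved coordinate to each wire, such that the wires entering a gate occur
in increasing order. By Lemma~\ref{lem:load} we can initialize the wires that leave an
input node with the corresponding $x_j$, and all other wires with $0$. For each level of
the circuit we add a layer in which attention is switched off. Each gate of the level
gets a hidden unit. Its row of $W_1$ has the entries $c_1,\dots,c_N$ at the incoming
wires and zeros elsewhere, and its entry of $b_1$ is $c$. The zeros do not affect the
left-to-right sum. The matrix $W_2$ multiplies the hidden unit by $\gamma$ and writes the
result to the outgoing wires, which contained $0$ so far. By induction on the level,
every wire receives its correct value in $h_n$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

\begin{lemma}\label{lem:upper}
$\T[\poly(n),\log n,\log n]\subseteq\AC^0(\SubSeq)$.
\end{lemma}

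\begin{proof}
The elements of $\F$ have $\mathcal O(\log n)$ bits. Every operation on one or two of
them is therefore computed by disjunctive normal forms of polynomial size. A transformer
with constantly many layers consists of constantly many stages, and each stage performs
polynomially many such operations or sums in parallel. It remains to compute the
left-to-right sum of $a_1,\dots,a_N\in\F$ for polynomial $N$.

Put $Q=|\F|+1$ and let $\rho:\F\to[1,Q-1]$ be the increasing bijection. For $a\in\F$
define $f_a(0)=0$, $f_a(Q)=Q$ and $f_a(\rho(z))=\rho(z\oplus a)$. This map is admissible
because $\rd$ is monotone. If $S$ is the desired sum, Lemma~\ref{lem:lohrey} gives
\[
 \rho(S)\ge\theta\quad\Longleftrightarrow\quad
 (0^Q1^Q)^N0^\theta\preceq0^{\rho(0)}\,\blk(f_{a_1})\cdots\blk(f_{a_N}).
\]
All codes have the same length, so each letter of the word on the right depends on at
most one $a_i$ and has a disjunctive normal form of polynomial size. We use one
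$\SubSeq$-gate for each $\theta\in[1,Q]$. The largest $\theta$ with a positive answer is
$\rho(S)$, from which the bits of $S$ are obtained in constant depth.
\end{proof}

\subsection{The final argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
 \AC^0(\SubSeq)\subseteq\T[\poly(n),\log n,1]\subseteq\T[\poly(n),\log n,\log n]
 \subseteq\AC^0(\SubSeq),
\]
and the first inclusion uses two exponent bits. The greedy algorithm shows that this
class is contained in $\Lpoly$. It contains $\NC^1$ by Theorem~\ref{thm:orders}(a),
applied to the left-to-right scheme. The proof of that theorem uses only
Lemmas~\ref{lem:blocks} and~\ref{lem:load} from the present section.
\end{proof}

\subsection{An example}

\begin{example}
Let $e=s=2$. Then $\Theta=64$ and $M=4$. The elements of $\G$ from $32$ on are
$32,36,\dots,60,64,72,\dots,120$. We have
$\Inc_1=(56,5,5,-64,40,3,3,-48)$. The table shows the accumulator after each addition.
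\begin{center}
\begin{tabular}{cc|cccc|cccc}
\toprule
$x$ & $8x$ & $56$ & $5$ & $5$ & $-64$ & $40$ & $3$ & $3$ & $-48$\\
\midrule
$0$ & $0$  & $56$ & $60$ & $64$ & $0$  & $40$ & $44$ & $48$ & $0$\\
$1$ & $8$  & $64$ & $72$ & $80$ & $16$ & $56$ & $60$ & $64$ & $16$\\
$2$ & $16$ & $72$ & $80$ & $88$ & $24$ & $64$ & $64$ & $64$ & $16$\\
$3$ & $24$ & $80$ & $88$ & $96$ & $32$ & $72$ & $72$ & $72$ & $24$\\
\bottomrule
\end{tabular}
\end{center}
Only $x=1$ is moved. The entries of every block $\Inc_j$ add up to zero. Hence the exact
value of the sum in Lemma~\ref{lem:greedy} is zero for all $u$ and $v$, and the whole
computation is carried by the rounding errors.
\end{example}

\section{Proof of Theorem~\ref{thm:orders}}

We show that every summation tree with sufficiently many leaves can evaluate a given
formula. Along a path of the tree, the subtrees that branch off are added one after the
other, so we can use blocks as before. If most leaves lie in a few of these subtrees,
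the path is too short to hold the formula. In this case we evaluate subformulas inside
the large subtrees. The construction makes this choice separately for each subformula.

\subsection{Cutting summation trees}

Some leaves of a tree are \emph{marked}, and the \emph{weight} of a tree is its number of
marked leaves. A \emph{forest} is a sequence of trees, and its weight is the sum of their
weights. Once terms are put on the leaves, a forest $(U_1,\dots,U_r)$ acts as the block
$(\val(U_1),\dots,\val(U_r))$.

Let $T$ be a tree of positive weight. Walk down from the root, always to a child of
maximal weight. Let $U_1$ be the leaf that is reached, and let $U_2,\dots,U_r$ be the
subtrees that branch off the path, from bottom to top. The forest $(U_1,\dots,U_r)$ is the
\emph{spine} of $T$. Since $\oplus$ is commutative, the spine sends $0$ to $\val(T)$.

Put $R=44$ and $\lambda=2^{50}$; we make no attempt to optimize these constants. For an
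integer $w\ge1$, a forest is \emph{$w$-rich} if it can be cut into $R$ consecutive
\emph{parts}, each of weight at least $w$.

\begin{lemma}\label{lem:cut}
The spine of a tree of weight at least $2^Rw$ is $w$-rich. A forest of weight at least
$\lambda w$ is $w$-rich or contains a tree whose spine is $w$-rich.
\end{lemma}

\begin{proof}
Let $P_i$ be the weight of the first $i$ trees of the spine. By the choice of the path,
$P_1=1$ and $P_{i+1}\le2P_i$. For $k\in[1,R]$ let $i_k$ be the first index with
$P_{i_k}\ge(2^k-1)w$. Then $P_{i_k}<2(2^k-1)w$. It follows that $P_{i_1}\ge w$ and
$P_{i_{k+1}}-P_{i_k}>w$ for $k<R$. We cut after the indices $i_1,\dots,i_{R-1}$.

For the second statement we may assume that all trees have weight less than $2^Rw$. Go
through the forest and cut as soon as the current part has weight at least $w$. Each such
part has weight less than $(2^R+1)w$. Since $R(2^R+1)<\lambda$, we obtain at least $R$
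parts. We add the remaining trees to the $R$-th part.
\end{proof}

\subsection{Recursive evaluation}\label{sec:recursive}

From now on $e\ge3$ and $s\ge2$, so $K\ge4$. We need one more block:
\[
 \Even=(-4,\ 3\Theta,\ -3\Theta).
\]
It realizes $x\mapsto2\lfloor x/2\rfloor$ on $[0,M]$. Indeed, the first addition is exact
by~\eqref{eq:grid}. The elements of $\G$ in $[2\Theta,4\Theta-16]$ are exactly the
multiples of $16$. The number $3\Theta+8x-4$ is at distance $4$ from
$3\Theta+16\lfloor x/2\rfloor$, and both lie in this interval. So the second addition
yields the latter number, and the third is exact.

For even $m\ge0$ let $X_m=\{0,2,\dots,m\}$. For an even number $j$ and a bit $b$ define
the \emph{jump}
\[
 J_{j,b}(x)=x+2b\cdot\ind{x=j}.
\]
If $2\le m<M$ and $j\in X_{m-2}$, then $J_{j,b}$ is realized on $X_m$ by the block
\begin{equation}\label{eq:jump}
 \Inc_j\ (8b)\ \Even .
\end{equation}
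To see this, note that an even $x\ne j$ is sent to $x$, then to $x+b$, and back to $x$,
whereas $j$ is sent to $j+1$, then to $j+1+b$, and finally to $j+2b$. The block
\eqref{eq:jump} has twelve entries, and only the ninth depends on $b$.

A \emph{labelling} puts $0$ on every unmarked leaf. On every marked leaf it puts either a
term $8y$, where $y$ is a literal, or a constant $m2^k$ with $|m|<2^p$ and $k\in[0,4]$.
All entries of $\Up_j$, $\Down_j$ and $\Even$ are such constants. A forest of positive
weight can act as any single term: we put the term on one marked leaf and $0$ on all
other leaves. Statements about labellings are meant for all assignments to the variables.

\begin{lemma}\label{lem:eval}
Let $\varphi$ be a formula of depth at most $h$, let $m\ge2$ be even with $m+2h<M$, and
let $\mathcal U$ be a $\lambda^h$-rich forest.
\begin{enumerate}
\item[(i)] For every $j\in X_{m-2}$, some labelling of $\mathcal U$ realizes
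$J_{j,\varphi}$ on $X_m$.
\item[(ii)] Some labelling of $\mathcal U$ sends $0$ to $8\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. Cut $\mathcal U$ into $44$ parts of weight at least $\lambda^h$.
For (i) we will use at most the first $40$ parts and put zeros on the others. Then (ii)
follows from the case $j=0$: the first $40$ parts send $x=0$ to $x=2\varphi$, and we let
the last four parts act as $\Down_1$, which maps $2\varphi$ to $\varphi$.

If $\varphi$ is a literal, we let the first twelve parts act as~\eqref{eq:jump}. Otherwise
$h\ge1$, and $\varphi$ has two immediate subformulas $\varphi_1,\varphi_2$ of depth at
most $h-1$.

We claim that any twelve consecutive parts can realize $J_{j',\varphi_i}$ on $X_{m'}$, for
$i\in\{1,2\}$, $m'\in\{m,m+2\}$ and $j'\in X_{m'-2}$. Note that $m'+2(h-1)<M$. Apply
Lemma~\ref{lem:cut} with $w=\lambda^{h-1}$ to the ninth of these parts. If it is
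$\lambda^{h-1}$-rich, it realizes the jump on its own by the induction hypothesis (i), and
the other eleven parts get zeros. Otherwise it contains a tree whose spine is
$\lambda^{h-1}$-rich. By the induction hypothesis (ii), this tree has a labelling with value
$8\varphi_i$. We put zeros on the rest of the ninth part and let the other eleven parts act
as the constants in~\eqref{eq:jump}. This proves the claim.

If $\varphi=\varphi_1\vee\varphi_2$, we use $24$ parts to apply $J_{j,\varphi_1}$ and then
$J_{j,\varphi_2}$, both on $X_m$. Only $j$ can move, and it moves to $j+2$ if and only if
one of the two subformulas is true.

If $\varphi=\varphi_1\wedge\varphi_2$, we use $8+12+12+8=40$ parts to apply, from left to
right,
\[
 \Up_{j+1}\,\Up_{j+1},\qquad J_{j,\varphi_1},\qquad J_{j+2,\varphi_2},\qquad
 \Down_{j+1}\,\Down_{j+1},
\]
where the two jumps are realized on $X_{m+2}$. All values stay in $[0,m+2]\subseteq[0,M]$.
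The four stages act on $x\in X_m$ as follows:
\begin{center}
\begin{tabular}{lcccc}
\toprule
start & stage 1 & stage 2 & stage 3 & stage 4\\
\midrule
$x<j$ & $x$ & $x$ & $x$ & $x$\\
$x=j$, $\varphi_1=0$ & $j$ & $j$ & $j$ & $j$\\
$x=j$, $\varphi_1=1$, $\varphi_2=0$ & $j$ & $j+2$ & $j+2$ & $j$\\
$x=j$, $\varphi_1=1$, $\varphi_2=1$ & $j$ & $j+2$ & $j+4$ & $j+2$\\
$x\ge j+2$ & $x+2$ & $x+2$ & $x+2$ & $x$\\
\bottomrule
\end{tabular}
\end{center}
The last column is $J_{j,\varphi}(x)$.
\end{proof}

Combining Lemma~\ref{lem:cut} with Lemma~\ref{lem:eval}(ii) for $m=2$ gives the following
statement.

\begin{lemma}\label{lem:tree}
Let $\varphi$ be a formula of depth at most $h$, where $2h+2<M$. Every tree $T$ of weight
at least $\lambda^{h+1}$ has a labelling with $\val(T)=8\varphi$.
\end{lemma}

\subsection{The final transformers}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
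(a) Let $\varphi$ be a formula of depth $h=\mathcal O(\log n)$ for the words of length $n$.
Take $e=3$ and the least $s\ge2$ with $2^{2s-2}>2h+2$. Then
$p\le\log\log n+\mathcal O(1)$. The dimension $d=3n+2+\lambda^{h+1}$ is polynomial in $n$.
We reserve $3n$ coordinates for Lemma~\ref{lem:load} and set aside two for the output. We
mark the leaves of $T_d$ that belong to the remaining coordinates, and take the labelling
from Lemma~\ref{lem:tree}.

Using Lemma~\ref{lem:load}, we load $1$ into the coordinate of each marked leaf that carries
a constant $c$, and $y$ into the coordinate of each leaf that carries a term $8y$. The output
coordinates get $0$. In the third layer attention is switched off, and one row of $W_1$ has
the entries $\mu c$ and $8\mu$ at these respective coordinates. All products are exact, so
the corresponding hidden unit equals $8\mu\varphi$. By~\eqref{eq:beta}, entries $\pm\beta/2$
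in $W_2$ and an entry $1$ in $b_2$ write $\varphi$ and $1-\varphi$ to the output coordinates.

(b) Let $\psi_h$ be the formula whose syntax tree is the complete binary tree of depth $h$,
with alternating levels of $\wedge$ and $\vee$ and with distinct variables at the leaves.
Every formula of depth $g$ is equivalent to one obtained from $\psi_{2g}$ by substituting
literals and constants for its variables.

Let $n=\lambda^{h+1}=2^k$. Choose $s=k+1$ and the least $e\ge3$ with $K\ge k+4$. Then
$2h+2<M$, and $\F$ contains $1/n$ and all integers in $[0,n]$. Mark all leaves of $T_n$ and
apply Lemma~\ref{lem:tree} to $\psi_h$. Write the term on leaf $i$ as $c_i+8\xi_i$. Here
$\xi_i=0$ if the term is a constant, and $c_i=0$ and $\xi_i$ is a literal otherwise. The word
$\xi_1\cdots\xi_n$ is a projection of the variables of $\psi_h$. Define
\[
 \TE(x)=(8n\mu x,\,0,\,0),\qquad \PE(i)=(n\mu c_i,\,0,\,0).
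\]
These entries are in $\F$ because $K\ge k+4$. Let $W_Q=0$ and let $W_V$ be the identity. The
denominator of $\alpha_{nj}$ is exactly $n$, so $\alpha_{nj}=1/n$. On input
$\xi_1\cdots\xi_n$, the $i$-th term of the attention sum in the first coordinate is therefore
exactly $\mu(c_i+8\xi_i)$, and the sum equals $8\mu\psi_h$. The matrix $W_O$ multiplies it by
$\beta/2$ and writes the result $b=\psi_h$ to the second coordinate. The feed-forward step
writes $\relu(1-b)$ to the third, and we select $(y_0,y_1)=(\relu(1-b),b)$. On every input
$y_0\ge0$, so no division by zero occurs.

For all other input lengths take a transformer that rejects every word. The language recognized
by this family contains $\xi_1\cdots\xi_n$ if and only if $\psi_h$ is true. Since $n$ is
polynomial in $2^h$, every language in $\NC^1$ reduces to it by a projection.
\end{proof}

\section{Proof of Theorem~\ref{thm:pairwise}}

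In a balanced tree each subformula can be given a subtree of its own. No intermediate results
have to be kept in an accumulator, and so three values suffice.

\begin{lemma}\label{lem:balanced}
Let $e,s\ge2$ and let $\varphi$ be a formula of depth at most $h$. One can put constants from
$\G$ and terms $8y$, where $y$ is a literal, on the leaves of the complete binary tree of depth
$5h$ such that its value is $8\varphi$.
\end{lemma}

\begin{proof}
If $\varphi$ is a literal, put $8\varphi$ on one leaf and $0$ on the others. Otherwise let
$\varphi_1,\varphi_2$ be its immediate subformulas, and let $\nu$ be a node at distance four from
the root. The two subtrees below $\nu$ are complete of depth $5(h-1)$. By induction they can be
given the values $8\varphi_1$ and $8\varphi_2$. Then $\nu$ has the value $8x$ with
$x=\varphi_1+\varphi_2\in[0,2]\subseteq[0,M]$. Four subtrees branch off the path from $\nu$ to the
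root. We give them, from bottom to top, the four entries of $\Down_1$ if $\varphi$ is a
conjunction, and those of $\Down_2$ if it is a disjunction. The claim follows from
Lemma~\ref{lem:blocks}, because
\[
 x-\ind{x\ge1}=\varphi_1\wedge\varphi_2
 \qquad\text{and}\qquad
 x-\ind{x\ge2}=\varphi_1\vee\varphi_2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairwise}]
Let $\varphi$ have depth $h=\mathcal O(\log n)$. Choose the least $k$ with $k\ge5h$ and
$2^k\ge3n+2$, and put $d=2^{k+1}$. The pairwise tree $T_d$ is complete. We take the reserved
coordinates and the output coordinates from its right half. In its left half we apply
Lemma~\ref{lem:balanced} to a subtree of depth $5h$, and all other leaves get $0$. The three layers
from the proof of Theorem~\ref{thm:orders}(a) now compute $\varphi$.

Conversely, in a fixed format every operation on one or two numbers has a circuit of constant size.
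A pairwise sum of $N$ terms thus has a bounded fan-in circuit of depth $\mathcal O(\log N)$. A
transformer consists of constantly many stages of such operations and sums, with $N$ polynomial in
$n$. Hence it recognizes a language in $\NC^1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:parity}}

It is known that monotone maps on a chain of constant size can be composed in
$\AC^0$~\cite{BarringtonEtAl,DoronEtAl,LiEtAl}. We need a version in which the chain may grow, with
explicit bounds on depth and size. In this section circuits consist of negations and of conjunctions
and disjunctions of unbounded fan-in. An element $x\in[1,q]$ is represented by the $q$ bits
$\ind{x=y}$.

\begin{lemma}\label{lem:depth}
There is a circuit of depth $\mathcal O(q)$ and size $\poly(N,q)$ that, given the tables of monotone
maps $f_1,\dots,f_N:[1,q]\to[1,q]$, computes the table of their composition.
\end{lemma}

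\begin{proof}
For an interval $I=[a,b]\subseteq[1,q]$ let $f^I_t(x)=\min\{b,\max\{a,f_t(x)\}\}$. This map is
monotone. For $0\le i\le t\le N$ and $x\in I$ put
\[
 Z^I(i,t,x)=f_t^I(\cdots f^I_{i+1}(x)\cdots).
\]
We compute all these values by induction on $b-a$, with constant depth and polynomial size for each
step. The case $a=b$ is trivial, and $I=[1,q]$ gives the lemma.

Let $a<b$. The \emph{run} $(i,t,x)$ visits $Z^I(i,k,x)$ at time $k\in[i,t]$. Call it
\emph{one-sided} if at the times $i,\dots,t-1$ it never visits $a$ or it never visits $b$. This holds
trivially if $t=i$. Let $t>i$ and $I'=[a,b-1]$. The maps $f_k^I$ and $f_k^{I'}$ agree wherever $f_k$
has a value below $b$. Hence the run avoids $b$ before time $t$ if and only if $x<b$ and
$f_k(Z^{I'}(i,k-1,x))<b$ for all $k\in[i+1,t-1]$. In that case
$Z^I(i,t,x)=f^I_t(Z^{I'}(i,t-1,x))$. The symmetric statement holds for $a$ and $[a+1,b]$. So in
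constant depth we can recognize all one-sided runs and compute their final values.

Now fix a run $(i,t,x)$. A time $k\in[i+1,t]$ is a \emph{reset} if for some $i'\in[i,k-1]$ the run
$(i',k,a)$ is one-sided and ends in $b$, or the run $(i',k,b)$ is one-sided and ends in $a$. By
monotonicity, $Z^I(i,k,x)=b$ in the first case and $Z^I(i,k,x)=a$ in the second. Let $k^*$ be the last
reset and let $x^*$ be the value at that time. If there is no reset, put $k^*=i$ and $x^*=x$. Then
$Z^I(i,t,x)=Z^I(k^*,t,x^*)$.

The run $(k^*,t,x^*)$ is one-sided. Otherwise it visits both $a$ and $b$ before time $t$. Then there are
times $k^*\le i'<k<t$ at which it visits different endpoints of $I$, with no visit to an endpoint in
between. The portion from $i'$ to $k$ is one-sided, so $k>k^*$ is a reset, a contradiction. The resets,
the pair $(k^*,x^*)$ and the value $Z^I(k^*,t,x^*)$ can all be obtained in constant depth from the data on
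one-sided runs. This completes the induction step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
We may assume $\epsilon<1$. The format has
$q\le2^{e+p+1}=\mathcal O((\log n)^{1-\epsilon})$ elements. An operation on one or two numbers has a
circuit of constant depth and size $\poly(q)$. A left-to-right sum of $a_1,\dots,a_N$ is the image of $0$
under the composition of the monotone maps $z\mapsto z\oplus a_t$. By Lemma~\ref{lem:depth} it has a circuit
of depth $\mathcal O(q)$ and polynomial size. The recognized language therefore has circuits of polynomial
size and depth $\mathcal O((\log n)^{1-\epsilon})$. By H{\aa}stad's theorem~\cite{Hastad}, circuits of
polynomial size for parity have depth $\Omega(\log n/\log\log n)$.
\end{proof}

\paragraph{Disclosure of AI use.}
The proofs and the text of this paper were produced by an AI system. They have not been refereed or
formally verified.

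\end{document}
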